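\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Grow}{\textsc{Grow}}

\title{A 3.032-Approximation Algorithm\\ for the Expanding Search Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree is grown from the root of a graph, one edge at a time, and the length of an edge is the time needed to build it. The expanding search problem asks to minimize the weighted sum of the times at which the vertices join the tree.

We give a deterministic polynomial-time $3.032$-approximation algorithm for general graphs and arbitrary vertex weights. It builds a sequence of prize-collecting Steiner trees. We show that each tree makes the later ones cheaper, and that on average the weight in a tree can be reached halfway through the time charged for it. The best guarantee known before was $2\mathrm{e}+\eps$, where $2\mathrm{e}\approx 5.44$.
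\end{abstract}

\section{Introduction}

When a storm or an earthquake has blocked the roads of a region, a repair crew has to decide in which order to reopen them. Reopening a road is slow, while driving along an open road takes almost no time in comparison. The crew wants the inhabitants to regain access to its base as early as possible on average.

Averbakh and Pereira~\cite{AP12} and Alpern and Lidbetter~\cite{AL13} described such tasks by a rooted graph, with clearing times as edge lengths and populations as vertex weights. A solution enlarges a tree around the root edge by edge. The \emph{latency} of a vertex is the length of the tree at the moment the vertex joins it, and the \emph{expanding search problem} is to minimize the weighted sum of the latencies. In the related \emph{pathwise search problem}, the searcher follows a walk and pays for an edge each time it is used.

\subsection{Our Contribution}

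We give a $(\mu+\eps)$-approximation algorithm for the expanding search problem for every $\eps>0$ (Theorem~\ref{thm:main}), where
\begin{equation}\label{eq:mu}
\mu=\frac{(\gamma+1)(2\gamma-1)}{2\gamma\ln\gamma}<3.0312
\qquad\text{and}\qquad \gamma=\frac{20}{7}\ .
\end{equation}
The best previous ratios are due to Griesbach, Hommelsheim, Klimm, and Schewior~\cite{GHKS}: $2\mathrm{e}+\eps$ for general weights and $2\mathrm{e}\approx5.44$ for binary weights. Our ratio improves on both. It is also smaller than $3.59$, the best ratio known for pathwise search in general metrics~\cite{CGRT03}.

The algorithm of~\cite{GHKS} concatenates $2$-approximate $k$-minimum spanning trees~\cite{Garg05} of geometrically growing length. Its analysis pays for each tree in full and lets each vertex wait until its tree is complete. We reduce both losses. To describe this informally, let $T_1\subseteq T_2\subseteq\cdots$ be stages of an optimal search.

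First, we compute each tree after contracting what has been explored. If the vertices of $T_{j-1}$ were explored, then the edges of $T_{j-1}$ would not have to be doubled in the usual analysis, and phase $j$ would cost $2\ell(T_j)-\ell(T_{j-1})$. Karpinski, M\u{a}ndoiu, Olshevsky, and Zelikovsky~\cite{KMOZ05} exploited a saving of this kind for multicast trees, where the terminals of each stage are given. In our problem they are not, and the algorithm may explore quite different vertices than the optimum. We recover the saving from the cost shares of the primal--dual algorithm of Goemans and Williamson~\cite{GW95}. Whatever was paid in earlier phases either spans part of $T_j$ or has removed weight outside $T_j$.

Second, we want to use the better of two opposite orders, as Goemans and Kleinberg~\cite{GK98} did for tours. A tree cannot be built backwards. We therefore cut it into constantly many pieces, and the backward order first builds a \emph{connector} that reaches all pieces. We show that the connector fits into the same budget $2\ell(T_j)-\ell(T_{j-1})$. For this, we guess constantly many vertices that are close to all of $T_j$, an idea used by Arora and Karakostas~\cite{AK06} for the $k$-minimum spanning tree problem. All moats of the primal--dual algorithm are then thin, and a few long paths of $T_j$ need not be doubled. A related saving for a single path appears in the work of Chaudhuri et al.~\cite{CGRT03}.

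Finally, the primal--dual algorithm does not let us prescribe how much weight a phase collects. We give an explicit price per unit of weight for which every possible outcome is at least as good as the intended one.

These ideas give the ratio $\mu+\eps$ for bounded instances (Theorem~\ref{thm:bounded}). The general case follows by the decomposition of Sitters~\cite{Sitters21}, as adapted to expanding search in~\cite{GHKS}. Because of the guessing, the degree of the polynomial running time is a very large constant depending on $\eps$.

\subsection{Further Related Work}

Expanding search is $\mathsf{NP}$-hard~\cite{AP12} and can be solved in polynomial time on trees~\cite{AL13}. Hermans, Leus, and Matuschke~\cite{HLM22} obtained the first constant ratio, namely $8$, with a greedy algorithm. Griesbach et al.~\cite{GHKS} also gave an approximation scheme for Euclidean instances and ruled one out for general graphs unless $\mathsf{P}=\mathsf{NP}$. More recently, Griesbach, Hommelsheim, and Klimm~\cite{GHK26} studied a model that interpolates between expanding and pathwise search. Their ratio at the expanding end is again $2\mathrm{e}$. Searches that can be run in reverse were used by Alpern and Lidbetter~\cite{AL19} for search games.

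For pathwise search, the first constant ratio is due to Blum et al.~\cite{BCCPRS94}. Goemans and Kleinberg~\cite{GK98} improved it by concatenating tours at geometric scales with a random offset, and we use such an offset as well. Archer, Levin, and Williamson~\cite{ALW08} and Chaudhuri et al.~\cite{CGRT03} worked directly with prize-collecting trees in place of $k$-minimum spanning trees. On trees, Archer and Blasiak~\cite{AB10} obtained the ratio $3.03$, and Sitters~\cite{Sitters21} later gave an approximation scheme.

In the quality-of-service multicast problem, nested terminal sets have to be connected by nested trees. Charikar, Naor, and Schieber~\cite{CNS04} lose a factor of $\mathrm{e}$ over the Steiner tree ratio. Karpinski et al.~\cite{KMOZ05} obtain $4.311$ with the spanning tree heuristic and $3.802$ with a stronger Steiner tree algorithm.

\section{Preliminaries}

An instance consists of a connected undirected graph $G=(V,E)$ with $n$ vertices, a root $r$, lengths $\ell_e\in\N$, and weights $w_v\in\N$. Let $V^*=\{v:w_v>0\}$ and $W=w(V)$. Here and below, a function applied to a set denotes the sum over the set. We identify forests with their edge sets and write $V(Y)$ for the vertices of a forest $Y$. For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one end in $A$. The graph $G/S$ arises by contracting a set $S\ni r$ into the root.

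Initially, only $r$ is reached. A \emph{search pattern} $\sigma$ is a sequence of edges, each of which joins a reached vertex to a new one. It is \emph{feasible} if it reaches all of $V^*$. The latency $L_v(\sigma)$ is the length of the shortest prefix that reaches $v$, and the objective is the \emph{total latency} $L(\sigma)=\sum_{v\in V^*}w_vL_v(\sigma)$. We also use sequences in which some edges join two reached vertices. Deleting these edges yields a pattern and increases no latency. Concatenations are understood in this way.

Let $\delta>0$ be a constant. In the \emph{$\delta$-bounded} problem~\cite{GHKS}, the input also contains a rational delay $D>0$, and some feasible pattern is promised to have length at most $\delta D$. The objective is $L^D(\sigma)=DW+L(\sigma)$.

The \emph{top} of a subtree of a rooted tree is its vertex closest to the root. We use the following standard way of splitting a tree.

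\begin{lemma}\label{lem:split}
Let $T$ be a rooted tree whose edges have length at most $\theta>0$. In polynomial time, its edges can be partitioned into subtrees $C_1,\dots,C_p$ of length less than $3\theta$ each, where $p\le \ell(T)/\theta+1$ and the top of each $C_k$ is the root or lies in an earlier subtree.
\end{lemma}

\begin{proof}
While $\ell(T)\ge\theta$, choose a lowest vertex $v$ whose subtree has length at least $\theta$. Each branch at $v$, that is, an edge to a child together with the child's subtree, has length less than $2\theta$. Collect branches until their total length is at least $\theta$, and remove them as one part, keeping $v$. Any edges left at the end form the last part. List the parts in reverse order of removal.
\end{proof}

\section{The Bounded Case}

This section contains the main work. We prove the following theorem.

\begin{theorem}\label{thm:bounded}
For all constants $\delta,\eps>0$, the $\delta$-bounded expanding search problem has a deterministic polynomial-time $(1+\eps)^2\mu$-approximation algorithm.
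\end{theorem}

We first describe the subroutine that computes the trees, and then the algorithm. The analysis has two parts. We bound what is charged for each phase, and we turn these bounds into a bound on the total latency.

\subsection{A Prize-Collecting Subroutine}

The procedure \Grow{} is the algorithm of Goemans and Williamson~\cite{GW95}, with the growth of each moat charged to individual vertices as in Ahmadi et al.~\cite{AGHJM24}. Its input is a set $S\ni r$ and a \emph{budget} $b_v\in[0,\infty]$ for each $v\notin S$. It maintains a \emph{share} $\xi_v$ for each vertex and a value $y_A$ for each $A\subseteq V\setminus S$, all initially zero.

The vertices are partitioned into \emph{clusters}, initially $S$ and the remaining singletons. The cluster containing $S$ is the \emph{root cluster}. Any other cluster is \emph{active} if it contains a vertex with $\xi_v<b_v$, and \emph{dead} otherwise. As time passes, each active cluster $A$ raises $y_A$ at rate $1$ and raises the share of one of its vertices with $\xi_v<b_v$ at rate $2$. When an edge $e$ between two clusters satisfies $\sum_{A:e\in\partial A}y_A=\ell_e$, it is selected and the two clusters merge. The growth ends when no cluster is active. There are at most $2n$ events, since each one merges clusters or exhausts a budget. We call the sets with $y_A>0$ \emph{moats}. By construction,
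\begin{equation}\label{eq:packing}
\sum_{A:\,e\in\partial A}y_A\le\ell_e\qquad\text{for all }e\in E\ ,
\end{equation}
with equality for selected edges.

The selected edges in the root cluster form a tree $F$ in $G/S$. As long as some set $B$ that was once a dead cluster satisfies $|F\cap\partial B|=1$, we delete the vertices of $B$ from $F$. The procedure returns $F$ and $\xi$. We write $V(F)$ for the vertices of $F$ outside $S$. The next lemma is the usual analysis, stated in terms of shares.

\begin{lemma}\label{lem:gw}
We have $\xi_v=b_v<\infty$ for all $v\notin S\cup V(F)$, and $\ell(F)\le\xi(V(F))$.
\end{lemma}

\begin{proof}
A vertex $v\notin S\cup V(F)$ lies in a set $B$ that was once a dead cluster and is disjoint from $V(F)$: either its final cluster or a deleted set. Hence $\xi_v=b_v$. Every moat that was charged to $v$ grew before $B$ was dead and is therefore contained in $B$. It follows that moats meeting $V(F)$ are charged only to $V(F)$, so $2\sum_{A\cap V(F)\neq\emptyset}y_A\le\xi(V(F))$.

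Fix a moment of the growth and contract the current clusters in the final tree $F$. The result is a tree, since the selected edges form a forest in $G/S$ in which every cluster is connected. By the deletion rule, its dead clusters have degree at least $2$. Hence the degrees of its active clusters sum to at most twice their number. Integrating over time gives
\[
\ell(F)=\sum_A y_A\,|F\cap\partial A|\le 2\sum_{A\cap V(F)\neq\emptyset}y_A\le\xi(V(F))\ .\qedhere
\]
\end{proof}

The shares on a tree containing $r$ sum to at most twice its length. Both of our savings come from the following refinement, in which a subforest is counted only once.

\begin{lemma}\label{lem:shares}
Suppose that the growth ends by time $\tau$. Let $X\subseteq Y$ be forests in $G$, and let $Z\subseteq V$. If every component of $Y$ meets $S\cup Z$ and every leaf of $X$ lies in $S\cup Z$, then
\[
\xi(V(Y))\le 2\ell(Y)-\ell(X)+2\tau|Z|\ .
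\]
\end{lemma}

\begin{proof}
We have $\xi(V(Y))\le 2\sum_{A\cap V(Y)\ne\emptyset}y_A$. The moats containing a fixed vertex have total value at most $\tau$, so those meeting $Z$ contribute at most $2\tau|Z|$.

Let $A$ be any other moat that meets $V(Y)$. It is disjoint from $S\cup Z$, so $\partial A$ contains an edge $e\in Y$. If $e\in X$, extend $e$ to a maximal path in $X$. Both ends of this path are leaves and lie outside $A$, so $|X\cap\partial A|\ge2$. Whether or not $e\in X$, we thus have
\[
2\,|(Y\setminus X)\cap\partial A|+|X\cap\partial A|\ge2\ .
\]
By~\eqref{eq:packing}, these moats contribute at most $2\ell(Y\setminus X)+\ell(X)=2\ell(Y)-\ell(X)$.
\end{proof}

\subsection{The Algorithm}

We may assume that $W>0$ and that $\delta$ and $\eps$ are rational. Let $H=(1+1/\eps)\delta D$. Choose an integer $\kappa\geq1$ and then a rational $\eta>0$ with
\begin{equation}\label{eq:param}
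18H\gamma^{-\kappa}\le D\ ,\qquad (160+2\kappa)\,\eta H\le D\ ,\qquad \eta\le\min\{\eps,1/100\}\ .
\end{equation}
Both are constants, because $H/D$ is. We set
\[
h=\eta^2H\ ,\qquad \tau=\eta^3H\ ,\qquad \zeta=30\eta H\ .
\]

Let $\sigma^*$ be an optimal pattern. For the analysis, let $\hat\sigma$ consist of the longest prefix of $\sigma^*$ of length at most $\delta D/\eps$, followed by a feasible pattern of length at most $\delta D$. A vertex of $V^*$ missed by this prefix has latency more than $\delta D/\eps$ in $\sigma^*$ and at most $H$ in $\hat\sigma$. Hence the tree $\hat T$ built by $\hat\sigma$ satisfies
\begin{equation}\label{eq:hat}
\ell(\hat T)\le H\qquad\text{and}\qquad L(\hat\sigma)\le(1+\eps)L(\sigma^*)\ .
\end{equation}

We delete all edges longer than $H$ and keep the component of $r$, which contains $\hat T$. We then subdivide each edge into constantly many edges of length at most $\tau/3$, giving the new vertices weight $0$. From now on, $G$, $\hat\sigma$, and $\hat T$ refer to the subdivided graph. A pattern in this graph yields a pattern in the original graph with no larger latencies: list the original vertices in the order in which they are reached, each with the original edge through which it is reached.

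The algorithm tries all \emph{guesses} consisting of
\begin{itemize}[leftmargin=*]
\item a multiple $U_0\in[W,3W]$ of $\eta W$, which defines the \emph{targets} $U_j=U_0\gamma^{-j}$;
\item multiples $M_1\le\dots\le M_\kappa$ of $\eta H$ in $(0,3H]$, to which we add $M_{\kappa+1}=6H$;
\item sets $Q_1,\dots,Q_\kappa\subseteq V$ of \emph{anchors}, each containing $r$ and of size at most $3\eta^{-3}+1$.
\end{itemize}
For each guess it runs $\kappa$ phases. After phase $j$, it has a set $S_j$ of explored vertices, an \emph{account} $a_j$, and a \emph{price} $\lambda_j$. We write $u_j=w(V\setminus S_j)$. Initially, $S_0=\{r\}$ and $a_0=\lambda_0=0$.

If $u_{j-1}\le U_j$, then phase $j$ is \emph{idle}. It keeps the set, the account, and the price of phase $j-1$, and its \emph{charge} is $c_j=0$. Otherwise, the phase is \emph{busy} and has four steps.

\begin{enumerate}[label=\arabic*),leftmargin=*]
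\item \textbf{Price:} Set
\begin{equation}\label{eq:price}
\lambda_j=\frac{2M_{j+1}+M_j-a_{j-1}}{2u_{j-1}+U_j-U_{j+1}}\ .
\end{equation}
Discard the guess if $\lambda_j\le0$.

\item \textbf{Grow:} Call a vertex \emph{eligible} if its distance from $Q_j$ is at most $\tau$. Run \Grow{} with $S=S_{j-1}$ and with budget $\infty$ for the anchors in $Q_j$, budget $\lambda_jw_v$ for every other eligible vertex $v$, and budget $0$ for all remaining vertices. Let $F_j$ and $\xi^j$ be the result. Discard the guess if $\ell(F_j)>2H$. Let $N_j$ be the set of eligible vertices in $V(F_j)$, and set $S_j=S_{j-1}\cup N_j$.

\item \textbf{Split:} Apply Lemma~\ref{lem:split} with $\theta=\eta H$ to split $F_j$ into \emph{pieces} $C_1,\dots,C_p$, where $p\le3/\eta$. A vertex of $N_j$ is \emph{owned} by the piece containing its parent edge. In each piece that owns a vertex, choose one such vertex as its \emph{entry}. Compute a shortest tree $J_j$ in $G/S_{j-1}$ containing the root and all entries, the \emph{connector}. Set
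\[
c_j=\ell(F_j)+\ell(J_j)\qquad\text{and}\qquad a_j=c_j+a_{j-1}/2\ .
\]

\item \textbf{Explore:} The \emph{forward sequence} builds $C_1,\dots,C_p$ in this order, each from its top. The \emph{backward sequence} builds $J_j$ and then the pieces that have an entry, in reverse order and each from its entry. The \emph{cost} of such a sequence is $u_j$ times its length plus $\sum_{v\in N_j}w_vs_v$, where $s_v$ is the length of its shortest prefix reaching $v$. Append the sequence of smaller cost to the search.
\end{enumerate}

After phase $\kappa$, the algorithm appends a $2$-approximate Steiner tree for $V^*\cup\{r\}$, obtained from the spanning tree heuristic. This tree has length at most $2H$. The output is the best pattern over all guesses that were not discarded.

There are $n^{O(\kappa/\eta^3)}$ guesses. A connector has constantly many terminals and can be computed exactly in polynomial time~\cite{DW71}. The algorithm therefore runs in polynomial time. Its total latency is bounded by the charges as follows.

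\begin{lemma}\label{lem:half}
The pattern $\sigma$ obtained from a guess that is not discarded satisfies
\[
L(\sigma)\le\sum_{j=1}^{\kappa}c_j\,\frac{u_{j-1}+u_j}{2}+2Hu_\kappa+2\kappa\eta HW\ .
\]
\end{lemma}

\begin{proof}
A vertex of $N_j$ waits at most for the sequences of the earlier phases and then for time $s_v$. A vertex of $V^*\setminus S_\kappa$ waits at most for all sequences and the final tree. Hence $L(\sigma)$ is at most $2Hu_\kappa$ plus the costs of the chosen sequences.

Consider a busy phase $j$. The lengths of its two sequences sum to at most $2\ell(F_j)+\ell(J_j)\le2c_j$. A vertex owned by $C_k$ is reached by time $\sum_{i\le k}\ell(C_i)$ in the forward sequence and by time $\ell(J_j)+\sum_{i\ge k}\ell(C_i)$ in the backward sequence. These two times sum to $c_j+\ell(C_k)\le c_j+3\eta H$. Since $w(N_j)=u_{j-1}-u_j$, the two costs sum to at most
\[
2c_ju_j+(u_{j-1}-u_j)(c_j+3\eta H)\le c_j(u_{j-1}+u_j)+3\eta HW\ .
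\]
The smaller cost is at most half of this.
\end{proof}

\subsection{Bounding the Charges}

We now fix the guess to be analyzed. For $x\ge0$, let $t(x)$ be the length of the shortest prefix of $\hat\sigma$ that leaves weight at most $x$ unreached. The function $t$ is non-increasing, and $t(x)>s$ holds if and only if the vertices of latency more than $s$ weigh more than $x$. Hence $\int_0^W t(x)\,\mathrm{d}x=L(\hat\sigma)$, and substituting $x=W\gamma^{\beta-j}$ gives
\[
\int_0^1\sum_{j\ge1}W\gamma^{\beta-j}\,t(W\gamma^{\beta-j})\,\mathrm{d}\beta=\frac{L(\hat\sigma)}{\ln\gamma}\ .
\]
Choose $\beta\in[0,1]$ for which the integrand is at most the right-hand side. Let $U_0$ be $W\gamma^\beta$ rounded up to a multiple of $\eta W$. Let $T_j$ be the tree formed by the prefix of $\hat\sigma$ with fewest edges that leaves weight at most $U_j$ unreached. Then $T_1\subseteq\dots\subseteq T_\kappa\subseteq\hat T$. The rounding increases the targets by a factor of at most $1+\eta$ and does not increase the values $t(U_j)=\ell(T_j)$, so
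\begin{equation}\label{eq:offset}
\sum_{j=1}^\kappa U_j\,\ell(T_j)\le(1+\eta)\frac{L(\hat\sigma)}{\ln\gamma}\ .
\end{equation}
For $j\le\kappa$, let $M_j$ be $2\ell(T_j)+2\zeta$ rounded up to a multiple of $\eta H$. Thus
\begin{equation}\label{eq:M}
2\ell(T_j)+2\zeta\le M_j\le2\ell(T_j)+61\eta H\le3H\ .
\end{equation}
Finally, split $T_j$ by Lemma~\ref{lem:split} with $\theta=\tau/3$, and let $Q_j$ consist of $r$ and the tops of the parts. Then $Q_j\subseteq V(T_j)$ and $|Q_j|\le3\eta^{-3}+1$. Moreover:
\begin{equation}\label{eq:anchor}
\text{every vertex $v\ne r$ of $T_j$ has a proper ancestor in $Q_j$ within distance $\tau$ along $T_j$.}
\end{equation}
In particular, all vertices of $T_j$ are eligible in phase $j$. All statements in the rest of this section refer to this guess.

\begin{lemma}\label{lem:thin}
In every call to \Grow{}, the growth ends by time $\tau$, and $\ell(F_j)\le2H$.
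\end{lemma}

\begin{proof}
Suppose that a cluster $A$ is active at a time $s>\tau$ in phase $j$, and let $v\in A$ satisfy $\xi^j_v<b_v$ at that time. The clusters containing $v$ have been active throughout, so their values sum to $s$. All of them are subsets of $A$. By~\eqref{eq:packing}, every path from $v$ to a vertex outside $A$ has length at least $s$. Hence $A$ contains all vertices within distance $\tau$ of $v$.

Since $b_v>0$, the vertex $v$ is eligible, so $A$ contains an anchor. This anchor has infinite budget, and the same argument shows that $A$ contains its ancestor from~\eqref{eq:anchor}. Repeating this yields $r\in A$, a contradiction.

All vertices of positive budget lie in $\hat T$. Lemma~\ref{lem:gw} and Lemma~\ref{lem:shares} with $Y=\hat T$ and $X=Z=\emptyset$ therefore give $\ell(F_j)\le\xi^j(V(\hat T))\le2H$.
\end{proof}

We next measure how much of $\hat T$ is spanned by explored vertices. The \emph{trail} of $v\in V(\hat T)$ is the shortest initial part of the path from $v$ to $r$ in $\hat T$ that has length at least $h$, or the whole path if its length is less than $h$. For $S\subseteq V(\hat T)$, let $R(S)$ be the union of the trails of the vertices in $S$. This forest has three properties that we need.
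\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item It has at most $\eta^{-2}+1$ components, since each component that avoids $r$ has length at least $h$.
\item Each of its leaves lies in $S$ or is the top of a component.
\item Each of its vertices is within distance $h+\tau$ of $S$.
\end{enumerate}

\begin{lemma}\label{lem:phase}
Let phase $i$ be busy with $\lambda_i>0$, and let $T$ be a tree with $T_i\subseteq T\subseteq\hat T$. Write $R_k=R(S_k\cap V(T))$. Then
\begin{align}
\xi^i(N_i\cap V(T))+\ell(J_i)&\le2\ell(R_i)-\ell(R_{i-1})+\zeta\ ,\label{eq:A}\\
\xi^i(V(T))+\ell(J_i)&\le2\ell(T)-\ell(R_{i-1})+\zeta\ .\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
For each entry of phase $i$, choose an anchor in $Q_i$ within distance $\tau$. From this anchor, follow $T$ towards the root up to the first vertex in $V(R_{i-1})\cup\{r\}$. Let $K$ be the union of these at most $3/\eta$ paths. It shares no edge with $R_{i-1}$. By (R3), each path ends within distance $h+\tau$ of $S_{i-1}$. Adding two shortest paths for each entry to $K$ thus connects all entries to $S_{i-1}$, and
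\begin{equation}\label{eq:J}
\ell(J_i)\le\ell(K)+\frac3\eta(h+2\tau)\le\ell(K)+9\eta H\ .
\end{equation}

Anchors have infinite budget, so $Q_i\subseteq S_i\cap V(T)$ by Lemma~\ref{lem:gw}. By~\eqref{eq:anchor} and $\tau<h$, the trail of an anchor other than $r$ reaches the next anchor above it. Hence the whole path from an anchor to $r$ lies in $R_i$. For $X=R_{i-1}\cup K$, we obtain $X\subseteq R_i\subseteq T$ and $\ell(X)=\ell(R_{i-1})+\ell(K)$.

Let $Z$ consist of the tops of the components of $R_{i-1}$ and of $R_i$, together with the ends of the paths forming $K$. By (R1),
\[
|Z|\le2(\eta^{-2}+1)+6/\eta\le10\eta^{-2}\ ,\qquad\text{so}\qquad 2\tau|Z|\le20\eta H\ .
\]
By (R2), every leaf of $X$ lies in $S_{i-1}\cup Z$. Every component of $R_i$ meets $Z$, and $T$ contains $r\in S_{i-1}$. By Lemma~\ref{lem:thin}, we may therefore apply Lemma~\ref{lem:shares} for both $Y=R_i$ and $Y=T$. Together with~\eqref{eq:J}, it gives
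\[
\xi^i(V(Y))+\ell(J_i)\le2\ell(Y)-\ell(R_{i-1})+29\eta H\ .
\]
The choice $Y=T$ proves~\eqref{eq:B}. The choice $Y=R_i$ proves~\eqref{eq:A}, because $N_i\cap V(T)\subseteq V(R_i)$.
\end{proof}

The following lemma is the central estimate. The usual primal--dual analysis would bound only the length of the current tree in this way. Here, the account also contains the connector and half of the previous account.

\begin{lemma}\label{lem:account}
Let phase $j$ be busy, and suppose that $\lambda_i>0$ and $\lambda_i\ge\lambda_{i-1}/2$ for all busy phases $i\le j$. Then $a_j\le3H$ and
\begin{equation}\label{eq:account}
a_j+\lambda_ju_j\le M_j+\lambda_jU_j\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be a tree with $T_j\subseteq T\subseteq\hat T$, and define $R_i$ as in Lemma~\ref{lem:phase}. For a busy phase $i\le j$, all anchors lie in $T$, so Lemma~\ref{lem:gw} gives
\begin{equation}\label{eq:C}
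c_i\le\xi^i(N_i)+\ell(J_i)\le\xi^i(N_i\cap V(T))+\ell(J_i)+\lambda_i\,w(N_i\setminus V(T))\ .
\end{equation}
We claim that, for $i=0,\dots,j$,
\begin{equation}\label{eq:credit}
a_i\le2\ell(R_i)+\lambda_i\,w(S_i\setminus V(T))+2\zeta\ .
\end{equation}
This holds for $i=0$, and an idle phase changes neither side. If phase $i$ is busy, then the claim for $i-1$ and $\lambda_{i-1}/2\le\lambda_i$ imply
\begin{equation}\label{eq:halfcredit}
a_{i-1}/2\le\ell(R_{i-1})+\lambda_i\,w(S_{i-1}\setminus V(T))+\zeta\ .
\end{equation}
Adding~\eqref{eq:C} and~\eqref{eq:halfcredit} and using~\eqref{eq:A} proves~\eqref{eq:credit}. For $T=\hat T$, no weight lies outside $T$, and we get $a_j\le2H+2\zeta\le3H$.

Now let $T=T_j$. The vertices of $V(T)\setminus S_j$ are eligible and do not lie in $V(F_j)$. By Lemma~\ref{lem:gw}, their budgets are exhausted, so
\[
\xi^j(V(T))=\xi^j(N_j\cap V(T))+\lambda_j\,w(V(T)\setminus S_j)\ .
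\]
Adding~\eqref{eq:C} and~\eqref{eq:halfcredit} for $i=j$, and this time using~\eqref{eq:B}, yields
\[
a_j+\lambda_j\,w(V(T)\setminus S_j)\le2\ell(T)+2\zeta+\lambda_j\,w(S_j\setminus V(T))\ .
\]
We add $\lambda_j\,w(V\setminus(S_j\cup V(T)))$ to both sides. Then~\eqref{eq:account} follows from~\eqref{eq:M} and $w(V\setminus V(T))\le U_j$.
\end{proof}

It remains to check the assumption on the prices.

\begin{lemma}\label{lem:prices}
The guess is not discarded, and~\eqref{eq:account} holds in every busy phase. For $j=0,\dots,\kappa$, we have $0\le a_j\le3H$ and
\begin{equation}\label{eq:invariant}
a_j+\lambda_j(u_j+U_{j+1})\le3M_{j+1}\ .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $j$ and also show that the prices satisfy the assumption of Lemma~\ref{lem:account}. The case $j=0$ is clear. An idle phase preserves all statements, since the targets decrease and the numbers $M_j$ do not.

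Let phase $j$ be busy. By~\eqref{eq:invariant} for $j-1$, the numerator in~\eqref{eq:price} is at least
\[
3M_j-a_{j-1}\ge\lambda_{j-1}(u_{j-1}+U_j)\ .
\]
The denominator is positive and at most $2(u_{j-1}+U_j)$. Hence $\lambda_j\ge\lambda_{j-1}/2$. In the first busy phase we have $a_{j-1}=0$, so its price is positive, and so are all later prices. By Lemma~\ref{lem:thin}, the guess is not discarded in phase $j$, and Lemma~\ref{lem:account} gives $a_j\le3H$ and~\eqref{eq:account}.

As $a_{j-1}\ge0$ and $u_{j-1}>U_j$, we also have $\lambda_j\le3M_{j+1}/(3U_j-U_{j+1})$. With~\eqref{eq:account}, this shows
\[
a_j+\lambda_j(u_j+U_{j+1})\le M_j+\lambda_j(U_j+U_{j+1})\le M_j+\frac{3(\gamma+1)}{3\gamma-1}M_{j+1}\le3M_{j+1}\ .\qedhere
\]
\end{proof}

\subsection{Bounding the Total Latency}

We compare the run of the algorithm with an ideal run in which $a_j=M_j$ and $u_j=U_j$ for all $j$. For $j=1,\dots,\kappa+1$, define
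\[
\Phi_j(a,u)=\Bigl(M_j-\frac a2\Bigr)\frac{u+U_j}{2}+\sum_{i=j+1}^{\kappa+1}\Bigl(M_i-\frac{M_{i-1}}2\Bigr)\frac{U_{i-1}+U_i}{2}\ .
\]
This is the remaining cost if phase $j$ starts with account $a$ and weight $u$ and the run is ideal from then on. The price~\eqref{eq:price} is chosen so that deviating from the ideal run never hurts.

\begin{lemma}\label{lem:potential}
For $j=1,\dots,\kappa$, we have
\[
c_j\,\frac{u_{j-1}+u_j}{2}+\Phi_{j+1}(a_j,u_j)\le\Phi_j(a_{j-1},u_{j-1})\ .
\]
\end{lemma}

\begin{proof}
We distinguish two cases.

\emph{First case: phase $j$ is idle.} Write $a=a_{j-1}=a_j$ and $u=u_{j-1}=u_j$. We have $u\le U_j$, and $a\le3M_j$ by~\eqref{eq:invariant}. Expanding the definition gives
\begin{align*}
4\bigl(\Phi_j(a,u)-\Phi_{j+1}(a,u)\bigr)
&=2M_{j+1}(U_j-u)+2M_ju+(M_j-a)(U_j-U_{j+1})\\
&\ge2M_jU_j-2M_j(U_j-U_{j+1})\ge0\ .
\end{align*}

\emph{Second case: phase $j$ is busy.} Let
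\[
f(a,u)=\Bigl(a-\frac{a_{j-1}}2\Bigr)\frac{u_{j-1}+u}{2}+\Phi_{j+1}(a,u)\ .
\]
The claim is that $f(a_j,u_j)\le f(M_j,U_j)$. Set $p=2M_{j+1}-a_{j-1}$ and $q=2u_{j-1}-U_{j+1}>0$. Expanding shows that $4f(a,u)$ equals $(a+p)(u+q)$ plus a term independent of $a$ and $u$.

Let $m=M_j+p$. By~\eqref{eq:price}, we have $m=\lambda_j(U_j+q)$. Put $x=a_j+p$ and $z=\lambda_j(u_j+q)\geq0$. Inequality~\eqref{eq:account} says that $x+z\le2m$. Hence $xz\le(2m-z)z\le m^2$. Dividing by $\lambda_j>0$ gives
\[
(a_j+p)(u_j+q)\le(M_j+p)(U_j+q)\ ,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\sigma$ be the pattern for the fixed guess. Since $a_\kappa\le3H$ and $M_{\kappa+1}=6H$, we have $\Phi_{\kappa+1}(a_\kappa,u_\kappa)\ge2Hu_\kappa$. Summing Lemma~\ref{lem:potential} over all phases and using Lemma~\ref{lem:half} and $u_0\le U_0$, we obtain
\[
L(\sigma)\le\Phi_1(0,U_0)+2\kappa\eta HW\ .
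\]
For $j\le\kappa$, the coefficient of $M_j$ in $\Phi_1(0,U_0)$ is
\[
\frac{U_{j-1}+U_j}{2}-\frac{U_j+U_{j+1}}{4}=\frac{(\gamma+1)(2\gamma-1)}{4\gamma}\,U_j=\frac{\mu\ln\gamma}{2}\,U_j\ .
\]
These coefficients sum to at most $\frac{\mu\ln\gamma}{2}\cdot\frac{3W}{\gamma-1}<2.6W$. The term with $M_{\kappa+1}$ is at most $6HU_\kappa\le18H\gamma^{-\kappa}W$. Using~\eqref{eq:M}, and then \eqref{eq:offset}, \eqref{eq:hat}, and~\eqref{eq:param}, we get
\begin{align*}
L(\sigma)&\le\mu\ln\gamma\sum_{j=1}^\kappa U_j\,\ell(T_j)+(160+2\kappa)\eta HW+18H\gamma^{-\kappa}W\\
&\le(1+\eps)^2\mu\,L(\sigma^*)+2DW\ .
\end{align*}
As $\mu>3$, it follows that
\[
L^D(\sigma)\le(1+\eps)^2\mu\,L(\sigma^*)+3DW\le(1+\eps)^2\mu\,L^D(\sigma^*)\ .\qedhere
\]
\end{proof}

\section{The General Case}

We now remove the assumption of boundedness and obtain our main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$, the expanding search problem with weights $w_v\in\N$ has a deterministic polynomial-time $(\mu+\eps)$-approximation algorithm, where $\mu$ is given by~\eqref{eq:mu}. In particular, it has a polynomial-time $3.032$-approximation algorithm.
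\end{theorem}

The reduction is due to Griesbach et al.~\cite[Lemma~4.4]{GHKS}, who follow Sitters~\cite{Sitters21}. We include a short deterministic version of their argument. It uses the polynomial-time $8$-approximation algorithm for the expanding search problem by Hermans et al.~\cite{HLM22}.

\begin{lemma}\label{lem:reduction}
Suppose that the $\delta$-bounded expanding search problem has a polynomial-time $\alpha$-approximation algorithm for every constant $\delta>0$. Then the expanding search problem has a polynomial-time $(1+\eps)^2\alpha$-approximation algorithm for every $\eps>0$.
\end{lemma}

\begin{proof}
We may assume that $1/\eps$ is an integer. Let $B=2(1+1/\eps)$, $k=16B/\eps$, and $\delta=2^k/B$. Let $\sigma^*$ be an optimal pattern, and compute an $8$-approximate pattern $\bar\sigma$. We try each offset $z\in\{0,\dots,k-1\}$ and return the best result. For $i\ge0$, let
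\[
s_i=2^{z+(i-1)k}\ ,\qquad D_i=Bs_i\ ,\qquad V_i=\{v\in V^*:s_i\le L_v(\bar\sigma)<s_{i+1}\}\ .
\]
Since $s_0<1$, these sets partition the vertices of $V^*$ with positive latency in $\bar\sigma$.

For each non-empty $V_i$, set all weights outside $V_i$ to zero and use the delay $D_i$. This instance is $\delta$-bounded, because a prefix $\pi_i$ of $\bar\sigma$ of length less than $s_{i+1}=\delta D_i$ reaches all of $V_i$. Let $\sigma_i$ be an $\alpha$-approximation for it. \emph{Block} $i$ consists of the longest prefix of $\sigma_i$ of length at most $s_{i+1}/\eps$, followed by $\pi_i$. It has length at most $(1+1/\eps)s_{i+1}$, and it reaches each $v\in V_i$ within time $(1+\eps)L_v(\sigma_i)$.

Let $\sigma$ be the longest prefix of $\bar\sigma$ of length zero, followed by the blocks in increasing order. The blocks before block $i$ have total length at most $2(1+1/\eps)s_i=D_i$. As $\sigma^*$ is feasible for each of the bounded instances,
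\[
L(\sigma)\le(1+\eps)\sum_i\sum_{v\in V_i}w_v\bigl(D_i+L_v(\sigma_i)\bigr)
\le(1+\eps)\,\alpha\Bigl(L(\sigma^*)+\sum_iD_i\,w(V_i)\Bigr)\ .
\]
Fix $v\in V^*$ with $L_v(\bar\sigma)>0$. As $z$ varies, the number $s_i$ with $v\in V_i$ runs through $k$ distinct powers of two, each at most $L_v(\bar\sigma)$. Its average is therefore at most $2L_v(\bar\sigma)/k$. Hence some offset satisfies
\[
\sum_iD_i\,w(V_i)\le\frac{2B}{k}L(\bar\sigma)\le\eps L(\sigma^*)\ ,
\]
which completes the proof.
\end{proof}

Theorem~\ref{thm:bounded} and Lemma~\ref{lem:reduction} give the ratio $(1+\eps)^4\mu$ for every $\eps>0$. Rescaling $\eps$ proves Theorem~\ref{thm:main}.

\end{document}
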